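\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\rec}{rec}
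\DeclareMathOperator{\Log}{Log}

\title{Yoneda extensions of global Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the continuous cohomology of the Galois group $G_{K,S}$ of a number field, with $S$ finite and containing the places above $p$ and $\infty$, is computed by Yoneda extensions of finite-dimensional $p$-adic representations. This settles the case of degree two without assuming the weak Leopoldt conjecture.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

With finite coefficients, the description of the cohomology of a profinite group $G$ by extensions is classical. Every class of positive degree dies in a finite coinduced module, so cohomology groups are Yoneda extension groups in the category of finite $G$-modules. This argument is lost for the category $\Rep_{\Q_p}(G)$ of finite-dimensional continuous $p$-adic representations. What remains is a comparison map to continuous cohomology,
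\begin{equation}\label{comparison}
\Ext^i_{\Rep_{\Q_p}(G)}(\Q_p,V)\longrightarrow H^i(G,V).
\end{equation}
It is bijective for $i\leq 1$ and injective for $i=2$, see Hain and Matsumoto \cite[Appendix]{HM}, and Pridham \cite[\S2.1]{Pri} for relative Malcev completions. It is not always surjective (Example \ref{sl2}). Bijectivity in all degrees is the profinite version of the algebraic goodness of Katzarkov, Pantev, and To\"en \cite{KPT}.

Let $K$ be a number field, $S$ a finite set of places containing those above $p$ and $\infty$, and $G_{K,S}$ the Galois group of the maximal extension $K_S$ of $K$ unramified outside $S$. For this group the target of \eqref{comparison} vanishes when $i>2$, so the problem is surjectivity in degree $2$. One can try to kill $H^2(G_{K,S},V)$ by tensoring $V$ with Jordan blocks built from the logarithm of the cyclotomic character. This works if $V$ satisfies the weak Leopoldt conjecture \cite[Appendice B]{PR}, which is open in general. To our knowledge, surjectivity for arbitrary $V$ has also remained open.

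In this paper we prove that \eqref{comparison} is bijective for $G=G_{K,S}$, for all $K$, $S$, and $p$ as above, all $V$, and all $i$ (Theorem \ref{main}). The same holds with integral coefficients. It follows that every class in $H^2(G_{K,S},V)$ is a cup product of two classes of degree $1$ (Corollary \ref{cup}). Moreover, the relations in the unipotent radical of the pro-algebraic completion of $G_{K,S}$ are given exactly by Galois cohomology, where the earlier results give an upper bound (Corollary \ref{completion}). We also show that the derived category of lisse $p$-adic sheaves on $\Spec\cO_{K,S}$ is the category of lisse complexes (Corollary \ref{lisse}).

The theorem can be read as a strictification result. Bleher and Chinburg \cite[Question 1.1]{BCfin} asked whether the versal deformation of a complex of $G$-modules is represented by a bounded complex of finitely generated projective modules over the deformation ring with an action of $G$. They proved this for certain groups, and they expect it for complexes arising from arithmetic. For $G_{K,S}$, we show that it holds for every deformation over the ring of integers of a $p$-adic field (Corollary \ref{deformations}). We do not treat rings like $\F_p[[t]]$ or $\Z_p[[t]]$, so we do not answer their question for the versal deformation itself over $G_{K,S}$.

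The proof is by contradiction. After some formal reductions in \S\ref{effaceable_section}, we show in \S\ref{multipliers_section} that a class outside the image of \eqref{comparison} produces locally invariant vectors with infinite orbits, multiplication by which preserves global cohomology classes. These vectors partition the $p$-adic places in a tower of number fields of degrees $d_n$. In \S\ref{reciprocity_section} we prove that the reciprocity law then holds on each part separately, for most classes. This forces the $p$-adic ranks of the units on the different parts to add up to at most $\frac12d_n+o(d_n)$. In \S\ref{logarithms_section} we use transcendence theory to show that they add up to at least $\frac23d_n-o(d_n)$. The conclusions are drawn in \S\ref{comparison_section}.

The main external inputs are Poitou--Tate duality, Harris's theorem on growth in $p$-adic analytic towers, and the Waldschmidt--Masser theorem. The use of the last one to bound $p$-adic ranks of units is due to Waldschmidt \cite{Wal84}. Standard facts on Galois cohomology and class field theory are taken from \cite{NSW}.

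\section{Effaceable classes}\label{effaceable_section}

Here we reduce all comparison statements to one property of rational cohomology classes. The arguments are standard, compare \cite[Proposition 3.1.16]{BBD}.

In this section $G$ is a profinite group whose cohomology groups with finite $p$-primary coefficients are finite. The group $G_{K,S}$ has this property \cite[\S8.3]{NSW}. A \emph{representation} is an object of $\Rep_{\Q_p}(G)$. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, and $\Rep_{\cO}(G)$ the category of finitely generated $\cO$-modules with a continuous linear action of $G$. Its torsion-free objects are called \emph{lattices}. Cohomology is always continuous. For $M$ in $\Rep_{\cO}(G)$, the module $H^i(G,M)$ is finitely generated and $H^i(G,M)[1/p]=H^i(G,M[1/p])$, see \cite[\S2.7]{NSW}.

\begin{definition}
Let $M$ be an object of $\Rep_{\Q_p}(G)$ or $\Rep_{\cO}(G)$. A class in $H^i(G,M)$ is \emph{effaceable} if it is killed by a monomorphism $M\to M'$ in the same category.
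\end{definition}

\begin{lemma}\label{formal}
\begin{enumerate}
\item Effaceable classes form a submodule of $H^i(G,M)$, and they are preserved by morphisms $M\to N$.
\item If $V,W$ are representations, $x\in H^j(G,W)$, and $y\in H^1(G,V)$, then $y$ and $x\cup y\in H^{j+1}(G,W\otimes V)$ are effaceable.
\item A class is effaceable if its restriction to an open subgroup is.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because monomorphisms are stable under push-outs. In (2), the class $y$ is killed by the inclusion $V\to V'$ into the extension that it classifies, so $x\cup y$ is killed by $W\otimes V\to W\otimes V'$. For (3), suppose that $M\to M'$ kills the restriction to an open subgroup $H$. By Shapiro's lemma, the monomorphism $M\to\operatorname{Coind}_H^GM\to\operatorname{Coind}_H^GM'$ kills the original class.
\end{proof}

We write $D^b(\cO[[G]])$ for the bounded derived category of profinite $\cO[[G]]$-modules.

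\begin{proposition}\label{criterion}
Suppose that all classes of positive degree with coefficients in a representation are effaceable. Then:
\begin{enumerate}
\item The map \eqref{comparison} is bijective for all $V$ and $i$.
\item The functor $D^b(\Rep_{\cO}(G))\to D^b(\cO[[G]])$ is fully faithful. Its essential image consists of the complexes whose cohomology is finitely generated over $\cO$.
\item Each of these complexes is isomorphic to a bounded complex of lattices.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a morphism of $\delta$-functors which is bijective in degree $0$. If every class of positive degree in its source and its target is killed by a monomorphism, then it is bijective in all degrees, by dimension shifting. Yoneda classes always have this property, so (1) follows.

We next efface a class $\xi\in H^i(G,M)$, $i>0$, with $M$ in $\Rep_{\Z_p}(G)$. If $M$ is finite, $\xi$ is inflated from a finite quotient of $G$, and we embed $M$ in a coinduced module for that quotient. If $M$ is a lattice, the hypothesis yields an embedding in a lattice $M'$ where $\xi$ becomes torsion, and we compose it with a map $p^n\colon M'\to M'$. In general, $M$ embeds in $M/M_{\mathrm{tors}}\oplus M/p^nM$ for large $n$. If $M$ is in $\Rep_{\cO}(G)$, we choose a $\Z_p$-linear embedding $M\to M'$ killing all of $\cO\xi$. The adjoint embedding $M\to\Hom_{\Z_p}(\cO,M')$ is $\cO$-linear and kills $\xi$.

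For $M,N$ in $\Rep_{\cO}(G)$ with $M$ a lattice, we have
\begin{equation}\label{ext_lattice}
\Ext^i_{\cO[[G]]}(M,N)=H^i(G,M^*\otimes_{\cO}N).
\end{equation}
Let $M^*\otimes N\to P$ be an embedding killing a given class in this group. Let $N\to N'$ be the push-out of $M\otimes M^*\otimes N\to M\otimes P$ along the evaluation map. It is a monomorphism, and it kills the class since $M^*\otimes N\to M^*\otimes N'$ factors through $P$. Hence
\begin{equation}\label{ext_iso}
\Ext^i_{\Rep_{\cO}(G)}(M,N)\cong\Ext^i_{\cO[[G]]}(M,N).
\end{equation}

Any $M$ in $\Rep_{\cO}(G)$ is a quotient of a lattice. Indeed, take $n$ such that $p^nM$ is torsion-free and a surjection $\cO[G/H]^r\to M/p^nM$ with $H$ open and normal. Its pull-back along $M\to M/p^nM$ is a lattice mapping onto $M$. Since subobjects of lattices are lattices, the five lemma extends \eqref{ext_iso} to all $M$. Now (2) follows by induction on the length of complexes. For (3), we resolve a bounded complex in $\Rep_{\cO}(G)$ by lattices and truncate.
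\end{proof}

\section{Multipliers}\label{multipliers_section}

In this section and the next two, $K$ is totally imaginary and $G=G_{K,S}$. We use duality to turn a non-effaceable class in degree $2$ into a family of locally invariant vectors.

Let $S_f$ be the set of finite places in $S$. For $v\in S_f$, we fix a place $\tilde v$ of $K_S$ above $v$ and a corresponding map $G_v\to G$ from the absolute Galois group of $K_v$. The restriction of a class $x$ to $G_v$ is denoted by $x_v$, and $\loc(x)=(x_v)_{v\in S_f}$. We put $V^\vee=V^*(1)$.

\begin{remark}\label{duality}
We recall the form of Poitou--Tate duality that we need, see \cite[\S\S5.3--5.4]{Nek}. Compactly supported cohomology is a $\delta$-functor which fits in a natural long exact sequence
\[\cdots\to H^i_c(G,V)\to H^i(G,V)\xrightarrow{\loc}\bigoplus_{v\in S_f}H^i(G_v,V)\xrightarrow{\partial}H^{i+1}_c(G,V)\to\cdots.\]
In particular, $H^0_c=0$. There are natural associative cup products
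\[H^i_c(G,V)\times H^j(G,W)\to H^{i+j}_c(G,V\otimes W),\qquad \partial(a)\cup x=\partial(a\cup\loc(x)).\]
They induce perfect pairings of finite-dimensional vector spaces
\[\langle-,-\rangle\colon H^i_c(G,V^\vee)\times H^{3-i}(G,V)\to H^3_c(G,\Q_p(1))\cong\Q_p.\]
We also use the \emph{reciprocity law}: $\sum_{v\in S_f}\inv_v(\eta_v)=0$ for $\eta\in H^2(G,\Q_p(1))$.
\end{remark}

We first dispose of the local part of a class, by means of the Jordan blocks mentioned in the introduction.

\begin{lemma}\label{local}
Every representation $V$ has an embedding $V\to V'$ in $\Rep_{\Q_p}(G)$ which induces the zero map on $H^2(G_v,-)$ for all $v\in S_f$.
\end{lemma}

\begin{proof}
Let $\chi$ be the cyclotomic character. We let $g\in G$ act on $J=\Q_p[t]/(t^s)$ as multiplication by $\exp(t\log\chi(g))$. We take $V'=V\otimes J^*$, with the embedding dual to $J\to J/tJ=\Q_p$. By local duality, it suffices to show that $(V^\vee\otimes J)^{G_v}\to V^\vee$ vanishes for large $s$.

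The extension $K_v(\mu_{p^\infty})/K_v$ is infinite, so there is $g\in G_v$ with $\lambda=\log\chi(g)\neq0$. The power series $\det(e^{\lambda t}g-1\mid V^\vee[[t]])$ is a non-zero polynomial evaluated at $e^{\lambda t}$, so it has finite order $r$. Every $g$-invariant element of $V^\vee\otimes J$ is killed by this series, hence by $t^r$. If $s>r$, such an element is divisible by $t$.
\end{proof}

\begin{definition}
A \emph{multiplier} in a representation $E$ is a family of vectors $f_v\in E^{G_v}$, $v\in S_f$, with the following property. For every representation $W$ and every $x\in H^1(G,W)$ there is $x'\in H^1(G,E\otimes W)$ such that
\[x'_v=f_v\otimes x_v,\qquad v\in S_f.\]
\end{definition}

\begin{remark}\label{powers}
A $G$-invariant vector yields a multiplier with all components equal. If $(f_v)$ is a multiplier in $E$ then, applying the definition $k$ times, we see that $(f_v^{\otimes k})$ is a multiplier in $E^{\otimes k}$ for all $k\geq0$.
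\end{remark}

\begin{proposition}\label{obstruction}
If there is a non-effaceable class in $H^2(G,V)$ for some representation $V$, then there is a multiplier $(f_v)$ such that every $f_v$ has infinite $G$-orbit.
\end{proposition}

\begin{proof}
Let $\xi$ be such a class. Its image under an embedding is again non-effaceable, so by Lemma \ref{local} we may assume that $\loc(\xi)=0$. By Lemma \ref{formal} (1) and duality, there is $z\in H^1_c(G,V^\vee)$ which is orthogonal to all effaceable classes and satisfies $\langle z,\xi\rangle\neq0$. The class $z$ is not in the image of $\partial$, because $\partial(a)\cup\xi=\partial(a\cup\loc(\xi))=0$. Its image in $H^1(G,V^\vee)$ therefore classifies a non-split extension
\[0\to V^\vee\xrightarrow{\iota}E\to\Q_p\to0.\]
The image of $\iota_*z$ in $H^1(G,E)$ vanishes, so $\iota_*z=\partial(f)$ for some $f=(f_v)$ with $f_v\in E^{G_v}$.

The image of $f$ in $\bigoplus_v\Q_p$ is killed by $\partial$, hence all the $f_v$ have the same image in $\Q_p$. Suppose that this image is zero. Then $f_v\in V^\vee$ for all $v$, and $\iota_*$ is injective on $H^1_c$ since $H^0_c=0$, so $z$ is in the image of $\partial$. We have excluded this. If some $f_v$ had finite orbit, the sum of that orbit would thus be a $G$-invariant vector with non-zero image in $\Q_p$, and the extension would split.

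It remains to check that $f$ is a multiplier. Let $x\in H^1(G,W)$. For any $y$ in
\[H^1(G,(V^\vee\otimes W)^\vee)=H^1(G,W^*\otimes V)\]
we have $\langle z\cup x,y\rangle=\langle z,\operatorname{ev}_*(x\cup y)\rangle$, where $\operatorname{ev}\colon W\otimes W^*\otimes V\to V$ is the evaluation map. This is zero because $\operatorname{ev}_*(x\cup y)$ is effaceable by Lemma \ref{formal}. Duality gives $z\cup x=0$, and so
\[\partial\big((f_v\otimes x_v)_v\big)=\partial(f)\cup x=(\iota\otimes1)_*(z\cup x)=0.\]
Hence $(f_v\otimes x_v)_v$ is in the image of $\loc$.
\end{proof}

\section{A partial reciprocity law}\label{reciprocity_section}

We now fix a multiplier $(f_v)$ in a representation $E$, and a lattice $T\subset E$ containing all the $f_v$. We attach to them a tower of number fields and a partition of its places above $S_f$, and we show that the logarithms of units nearly split along this partition.

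\begin{definition}\label{tower}
Let $T'$ be the Tate module of $\Qbar^\times/p^{\Z}$. It is a lattice of rank $2$, and the splitting field of $T'/p^nT'$ is $K(\mu_{p^n},p^{1/p^n})\subset K_S$. Let $\Gamma=\Gal(K_\infty/K)$ be the image of $G$ in $\operatorname{GL}(T\oplus T')$. For $n\geq1$, let $K_n$ be the splitting field of $(T\oplus T')/p^n$, and put
\[\Delta_n=\Gal(K_n/K),\qquad G_n=\Gal(K_S/K_n),\qquad d_n=[K_n:\Q].\]
Note that $d_n\to\infty$.

Any place of $K_\infty$ above $v\in S_f$ has the form $w=\gamma\tilde v$, $\gamma\in\Gamma$. We put $f(w)=\gamma f_v\in T$. This is well defined because $f_v$ is fixed by $G_v$. For $n\geq m$, the class of $f(w)$ modulo $p^mT$ only depends on the restriction of $w$ to $K_n$. Given $a\in T/p^mT$, we let $S_{n,a}$ be the set of places of $K_n$ above $S_f$ where this class is $a$.
\end{definition}

The summand $T'$ will only be needed in Lemma \ref{conjugation}. In all asymptotic statements, $m$ is fixed and $n\to\infty$.

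Let $\Lambda=\Z_p[[\Gamma]]$. It is a noetherian ring, since $\Gamma$ is $p$-adic analytic \cite[V.2.2.4]{Laz}. The group $G$ acts on $\Lambda$ and on $\Z_p[\Delta_n]$ by left multiplication. We let $Y_n$ be the $\Q_p$-span of the image of
\[H^1(G,\Lambda(1))\longrightarrow H^1(G,\Q_p[\Delta_n](1))=H^1(G_n,\Q_p(1)).\]
This is the space of universal norms. In order to bound its codimension, we recall that finitely generated right $\Lambda$-modules have a rational-valued rank, additive in short exact sequences. It is the rank over the Iwasawa algebra of an open uniform subgroup, divided by the index.

\begin{theorem}[{Harris \cite{Har}, see \cite[Theorem 2.1]{BLLS}}]\label{harris}
If $M$ is a finitely generated right $\Lambda$-module and $M_n=M\otimes_\Lambda\Q_p[\Delta_n]$, then
\[\dim_{\Q_p}M_n=\rank(M)\,|\Delta_n|+o(d_n).\]
\end{theorem}

\begin{lemma}\label{norms}
The codimension of $Y_n$ in $H^1(G_n,\Q_p(1))$ is $o(d_n)$.
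\end{lemma}

\begin{proof}
The group $G$ has finite $p$-cohomological dimension, and finite cohomology groups with finite $p$-primary coefficients. By \cite[Proposition 1.6.5]{FK}, $R\Gamma(G,\Lambda(1))$ is therefore represented by a bounded complex $P$ of finitely generated projective right $\Lambda$-modules, and its formation commutes with base change to $\Z_p[\Delta_n]$. Thus $H^1(P_n)=H^1(G_n,\Q_p(1))$.

Let $Z$, $B$, and $C$ be the kernel, image, and cokernel of $P^1\to P^2$. The subspace $Y_n$ is the image of $Z_n$ in $H^1(P_n)$, and $B_n$ is the cokernel of $Z_n\to P^1_n$. Hence $H^1(P_n)/Y_n$ is a quotient of the kernel of $B_n\to P^2_n$. This kernel has dimension
\[\dim B_n-\dim P^2_n+\dim C_n,\]
which is $o(d_n)$ by Theorem \ref{harris} and the additivity of the rank.
\end{proof}

\begin{proposition}\label{partial}
For $n\geq m$, $a\in T/p^mT$, $x\in H^1(G_n,\Q_p)$, and $y\in Y_n$,
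\[\sum_{w\in S_{n,a}}\inv_w(x_w\cup y_w)=0.\]
\end{proposition}

\begin{proof}
Write $\Delta=\Delta_n$. We identify $\Z_p[\Delta]$ with its dual by declaring the basis $\Delta$ orthonormal. By linearity and Shapiro's lemma, we may assume that $x\in H^1(G,\Z_p[\Delta])$ and that $y$ is the image of some $\tilde y\in H^1(G,\Lambda(1))$.

Given a continuous function $\varphi\colon T\to\Z_p$ and $v\in S_f$, consider the continuous linear map
\[\pi_{v,\varphi}\colon\Lambda\to\Z_p[\Delta],\qquad\gamma\mapsto\varphi(\gamma^{-1}f_v)\,\bar\gamma,\]
where $\bar\gamma$ is the image of $\gamma\in\Gamma$ in $\Delta$. It is $G_v$-equivariant since $f_v$ is fixed by $G_v$. We can thus define a $\Z_p$-linear functional on continuous functions by
\[I(\varphi)=\sum_{v\in S_f}\inv_v\big(x_v\cup(\pi_{v,\varphi})_*\tilde y_v\big)\in\Z_p.\]
We claim that $I=0$.

Suppose first that $\varphi(t)=\ell(t^{\otimes k})$ for some $k\geq0$ and $\ell\in(T^{\otimes k})^*$. The map
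\[\Pi\colon\Lambda\to(T^{\otimes k})^*\otimes\Z_p[\Delta],\qquad\gamma\mapsto\gamma\ell\otimes\bar\gamma,\]
is $G$-equivariant. Its composite with evaluation at $f_v^{\otimes k}$ is $\pi_{v,\varphi}$, because $(\gamma\ell)(f_v^{\otimes k})=\varphi(\gamma^{-1}f_v)$. By Remark \ref{powers}, there is a class $x'\in H^1(G,E^{\otimes k}\otimes\Q_p[\Delta])$ with $x'_v=f_v^{\otimes k}\otimes x_v$ for all $v\in S_f$. Therefore
\[I(\varphi)=\sum_{v\in S_f}\inv_v\big((x'\cup\Pi_*\tilde y)_v\big)=0\]
by the reciprocity law.

Since $\Z_p$ is torsion-free, $I$ vanishes on all $\Z_p$-valued polynomial functions with coefficients in $\Q_p$. By Mahler's theorem, any continuous $\varphi\colon T\to\Z_p$ is congruent to such a function modulo $p^r$, for every $r$. Hence $I(\varphi)\in p^r\Z_p$ for all $r$, which proves the claim.

Now let $\varphi$ be the characteristic function of the coset $a$. Shapiro's lemma gives
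\[H^1(G_v,\Z_p[\Delta])=\bigoplus_{w\mid v}H^1(K_{n,w},\Z_p),\]
where the orbit $G_v\delta\subset\Delta$ corresponds to the place $w=\delta^{-1}\tilde v$. The same holds after a Tate twist, and the local pairing at $v$ is the sum of those at the places $w$. Since $n\geq m$, the map $\pi_{v,\varphi}$ is the reduction $\Lambda\to\Z_p[\Delta]$ followed by the projection onto the span of those $\delta$ with $\delta^{-1}\tilde v\in S_{n,a}$. So $I(\varphi)$ is the sum in the statement.
\end{proof}

\begin{definition}
Consider the $p$-adic logarithm
\[\log\colon\cO_{K_n}^\times\otimes\Q_p\longrightarrow K_n\otimes\Q_p=\prod_{w\mid p}K_{n,w}.\]
We denote its image by $\cU_n$. For $n\geq m$ and $a\in T/p^mT$, we let $e_a$ be the projection onto the factors indexed by the places $w\mid p$ in $S_{n,a}$.
\end{definition}

\begin{proposition}\label{upper}
For every $m\geq1$,
\[\sum_{a\in T/p^mT}\dim_{\Q_p}e_a\cU_n\leq\tfrac12d_n+o(d_n).\]
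\end{proposition}

\begin{proof}
Let $\kappa\colon\cO_{K_n}^\times\otimes\Q_p\to H^1(G_n,\Q_p(1))$ be the Kummer map. The subspace $Y'_n=\kappa^{-1}(Y_n)$ has codimension $o(d_n)$ by Lemma \ref{norms}.

Let $\lambda$ be a linear form on $K_n\otimes\Q_p$ vanishing on $\cU_n$. By class field theory, the quotient of $\prod_{w\mid p}\cO_{K_{n,w}}^\times$ by the closure of the global units is an open subgroup of the Galois group of the maximal abelian extension of $K_n$ unramified outside $p$. Hence there is a continuous homomorphism $x\colon G_n\to\Q_p$, unramified outside $p$, such that $x\circ\rec_w=\lambda\circ\log$ on local units for each $w\mid p$. Here $\rec_w$ is the local reciprocity map.

For a global unit $u$ we have $\inv_w(x_w\cup\kappa(u)_w)=\pm x(\rec_wu)$, with a sign depending only on conventions. This vanishes if $w\nmid p$. By linearity and Proposition \ref{partial},
\[\lambda(e_a\log u)=0,\qquad u\in Y'_n.\]
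Since $\lambda$ is arbitrary, $e_a\log Y'_n\subset\cU_n$. The $e_a$ are orthogonal idempotents, so the sum of these subspaces is direct and
\[\sum_a\dim e_a\log Y'_n\leq\dim\cU_n\leq\tfrac12d_n-1,\]
by Dirichlet's unit theorem. Finally, $e_a\log Y'_n$ has codimension $o(d_n)$ in $e_a\cU_n$, and the number of summands does not depend on $n$.
\end{proof}

\section{Logarithms of units}\label{logarithms_section}

We keep the notation of \S\ref{reciprocity_section}, and we assume in addition that $f_v$ has infinite orbit for all $v\mid p$. Our goal is a lower bound incompatible with Proposition \ref{upper}. We regard $\Qbar$ as a subfield of both $\mathbb{C}$ and $\Qbar_p$, and we denote complex conjugation by $c\in G_\Q=\Gal(\Qbar/\Q)$.

\begin{definition}
Let $\mathcal{L}\subset\Qbar_p$ be the $\Q$-span of the logarithms of those algebraic numbers which are $p$-adic units. A \emph{logarithmic pairing} is a $\Q$-bilinear map $\beta\colon X\times X'\to\mathcal{L}$ on finite-dimensional $\Q$-vector spaces. Its \emph{rank} is the rank over $\Qbar_p$ of its matrix in any bases. For a subspace $A\subset X$, we write $A^\perp\subset X'$ for its orthogonal and $\rho(A)$ for the codimension of $A^\perp$.
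\end{definition}

\begin{theorem}[{Waldschmidt--Masser \cite{Wal81}, see \cite[Theorem 1.6 and \S5]{Das}}]\label{wm}
Let $\beta$ be a logarithmic pairing with $\dim X=r>0$ and $\dim X'=s>0$. If $\rank\beta<rs/(r+s)$, then there is a subspace $A\subset X$ such that
\[\frac{\dim A}{r}+\frac{\dim A^\perp}{s}>1.\]
\end{theorem}

\begin{lemma}\label{rank}
Let $\beta$ be a logarithmic pairing and $C$ a real number such that $\rho(A)\geq3\dim A-C$ for all $A\subset X$. Then $\rank\beta\geq\frac23(\dim X-C)$.
\end{lemma}

\begin{proof}
A subspace $A\subset X$ induces logarithmic pairings $\beta_A$ on $A\times X'/A^\perp$ and $\beta^A$ on $X/A\times A^\perp$. They are the diagonal blocks of a block triangular matrix for $\beta$, so
\[\rank\beta\geq\rank\beta_A+\rank\beta^A.\]
The function $\rho$ of $\beta_A$ is the restriction of that of $\beta$. The function $\rho$ of $\beta^A$ is $A'/A\mapsto\rho(A')-\rho(A)$.

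We first show, by induction on $\dim X$, that $\rank\beta\geq\frac23\dim X$ if $\rho(A)\geq2\dim A$ for all $A$. Choose $A\neq0$ minimizing $\theta=\rho(A)/\dim A\geq2$. The pairing $\beta_A$ has $r=\dim A$ and $s=\theta r$, and by minimality no subspace of $A$ satisfies the inequality in Theorem \ref{wm}. Hence
\[\rank\beta_A\geq\frac{\theta}{1+\theta}\dim A\geq\tfrac23\dim A.\]
Also by minimality, $\rho(A')-\rho(A)\geq\theta\dim(A'/A)$ for $A'\supset A$, so the induction hypothesis applies to $\beta^A$.

In general, choose $A$ maximizing $2\dim A-\rho(A)$. The maximum is non-negative, so $2\dim A\geq\rho(A)\geq3\dim A-C$, that is, $\dim A\leq C$. By maximality, $\rho(A')-\rho(A)\geq2\dim(A'/A)$ for $A'\supset A$. The previous case gives $\rank\beta\geq\rank\beta^A\geq\frac23(\dim X-C)$.
\end{proof}

For $n\leq\infty$, let $\Sigma_n$ be the set of embeddings $K_n\to\Qbar$, with the left action of $G_\Q$. Each $\sigma\in\Sigma_n$ induces a place $w_\sigma$ of $K_n$ above $p$. For finite $n\geq m$, the sets
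\[\Sigma_{n,a}=\{\sigma\in\Sigma_n\mid w_\sigma\in S_{n,a}\},\qquad a\in T/p^mT,\]
form a partition of $\Sigma_n$. The next two lemmas will allow us to check the hypothesis of Lemma \ref{rank}.

\begin{lemma}\label{translates}
There exist $m\geq1$ and $g_1,\dots,g_6\in G_\Q$ such that, for all $n\geq m$ and $a\in T/p^mT$, the sets $g_1\Sigma_{n,a},\dots,g_6\Sigma_{n,a}$ are pairwise disjoint.
\end{lemma}

\begin{proof}
For $\sigma\in\Sigma_\infty$, put $F(\sigma)=f(w_\sigma)$. If $\gamma\in\Gamma$ then $w_{\sigma\gamma}=\gamma^{-1}w_\sigma$, so $F(\sigma\gamma)=\gamma^{-1}F(\sigma)$.

Choose an extension $\sigma_\tau\in\Sigma_\infty$ of each embedding $\tau\colon K\to\Qbar$. Every element of $\Sigma_\infty$ is uniquely of the form $\sigma_\tau\gamma$. Let $N\subset G_\Q$ be the open subgroup fixing all the fields $\tau(K)$ pointwise. The equation $g\sigma_\tau=\sigma_\tau\theta_\tau(g)$ defines a continuous homomorphism $\theta_\tau\colon N\to\Gamma$ with open image. The vector $F(\sigma_\tau)$ has infinite $\Gamma$-orbit by assumption. Hence
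\[N_\tau=\{g\in N\mid\theta_\tau(g)F(\sigma_\tau)=F(\sigma_\tau)\}\]
is a closed subgroup of infinite index, and it has Haar measure zero. There are finitely many $\tau$, so we can successively choose $g_1,\dots,g_6\in N$ with $g_j^{-1}g_i\notin N_\tau$ for all $\tau$ and all $i\neq j$. Take $m$ so large that none of the $\theta_\tau(g_j^{-1}g_i)$, $i\neq j$, fixes $F(\sigma_\tau)$ modulo $p^mT$.

If $g=g_j^{-1}g_i$ with $i\neq j$ and $\sigma=\sigma_\tau\gamma$, then
\[F(g\sigma)=\gamma^{-1}\theta_\tau(g)^{-1}F(\sigma_\tau)\not\equiv\gamma^{-1}F(\sigma_\tau)=F(\sigma)\pmod{p^mT}.\]
Therefore $g\Sigma_{n,a}\cap\Sigma_{n,a}=\varnothing$ for $n\geq m$.
\end{proof}

We write $B^{\pm}$ for the eigenspaces of $c$ on a vector space $B$ with a linear action of $G_\Q$.

\begin{lemma}\label{conjugation}
There is a sequence $\eta_n=o(d_n)$ such that every $G_\Q$-stable subspace $B\subset\Q^{\Sigma_n}$ satisfies $\dim B^+\geq\frac12(\dim B-\eta_n)$.
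\end{lemma}

\begin{proof}
Let $r_n$ be the positive real $p^n$-th root of $p$, and let $(\zeta_n)$ be a compatible system of primitive $p^n$-th roots of unity. The field $\Q(r_n)$ is not normal if $p^n>2$, so it is not contained in $\Q(\mu_{p^\infty})$. Hence there are $g\in G_\Q$ fixing $\mu_{p^\infty}$ and $0\neq b\in\Z_p$ such that $g(r_n)=\zeta_n^br_n$ for all $n$. Put $c'=gcg^{-1}$ and $h=c'c$. Then
\[h(\zeta_n^jr_n)=\zeta_n^{j+2b}r_n.\]
All orbits of $h$ on the roots of $t^{p^n}-p$ thus have the same length, which tends to infinity with $n$. Since $K_n$ contains one of these roots, $\Sigma_n$ maps equivariantly to the set of roots. So the number $\eta_n$ of orbits of $h$ on $\Sigma_n$ is $o(d_n)$.

The $(-1)$-eigenspaces of $c$ and $c'$ on $B$ both have dimension $\dim B^-$. Their intersection is fixed by $h$, so it has dimension at most $\eta_n$. Therefore $2\dim B^--\dim B\leq\eta_n$, which is the desired inequality.
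\end{proof}

In the following proof, we pass from $p$-adic relations to archimedean ones as in Weil's study of algebraic Hecke characters \cite{Wei}.

\begin{proposition}\label{lower}
For $m$ as in Lemma \ref{translates},
\[\sum_{a\in T/p^mT}\dim_{\Q_p}e_a\cU_n\geq\tfrac23d_n-o(d_n).\]
\end{proposition}

\begin{proof}
Fix $n\geq m$ and $a$. Under the isomorphism $K_n\otimes_\Q\Qbar_p\cong\Qbar_p^{\Sigma_n}$, the idempotent $e_a$ is the projection onto the coordinates in $\Sigma_{n,a}$. Hence $\dim e_a\cU_n$ is the rank of the logarithmic pairing
\[\beta\colon\Q^{\Sigma_{n,a}}\times(\cO_{K_n}^\times\otimes\Q)\to\mathcal{L},\qquad\beta(\alpha,u)=\sum_\sigma\alpha_\sigma\log_p\sigma(u).\]

Let $A\subset\Q^{\Sigma_{n,a}}\subset\Q^{\Sigma_n}$ be a subspace and let $B$ be the span of its $G_\Q$-translates. By Lemma \ref{translates}, $\dim B\geq6\dim A$. Suppose that $u$ is a unit in $A^\perp$ and that $\alpha\in A$ has integral coordinates. The algebraic unit $\prod_\sigma\sigma(u)^{\alpha_\sigma}$ has $p$-adic logarithm zero, so it is a root of unity. Its conjugates then have complex absolute value $1$, that is,
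\[\sum_\sigma\alpha_\sigma\log|g\sigma(u)|=0,\qquad g\in G_\Q.\]
This says that the vector $\Log u=(\log|\sigma(u)|)_\sigma\in\R^{\Sigma_n}$ is orthogonal to $B$ for the standard inner product.

The map $\Log$ embeds $\cO_{K_n}^\times\otimes\R$ in $(\R^{\Sigma_n})^+$. The latter space has dimension $d_n/2$ because $K_n$ is totally imaginary. Hence $\dim A^\perp\leq d_n/2-\dim B^+$. The unit rank is $d_n/2-1$, so Lemma \ref{conjugation} gives
\[\rho(A)\geq\dim B^+-1\geq3\dim A-\tfrac12\eta_n-1.\]
We can now apply Lemma \ref{rank}, which yields
\[\dim e_a\cU_n\geq\tfrac23\big(|\Sigma_{n,a}|-\tfrac12\eta_n-1\big).\]
The result follows by adding over the finite set $T/p^mT$, since $\sum_a|\Sigma_{n,a}|=d_n$.
\end{proof}

\section{The comparison theorem}\label{comparison_section}

We return to an arbitrary number field $K$, a prime $p$, and a finite set of places $S$ containing those above $p$ and $\infty$. As before, $\cO$ is the ring of integers of a finite extension of $\Q_p$.

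\begin{theorem}\label{main}
For every finite-dimensional continuous $p$-adic representation $V$ of $G_{K,S}$ and every $i\geq0$, the comparison map is an isomorphism,
\[\Ext^i_{\Rep_{\Q_p}(G_{K,S})}(\Q_p,V)\cong H^i(G_{K,S},V).\]
Moreover, the functor $D^b(\Rep_{\cO}(G_{K,S}))\to D^b(\cO[[G_{K,S}]])$ is an equivalence onto the full subcategory of complexes with finitely generated cohomology over $\cO$. Each of these complexes is isomorphic to a bounded complex of lattices.
\end{theorem}

\begin{proof}
By Proposition \ref{criterion}, it suffices to efface all classes of positive degree with coefficients in a representation. By Lemma \ref{formal} (3), we may replace $K$ with $K(\mu_{p^2})\subset K_S$, so we can assume that $K$ is totally imaginary. Then $G_{K,S}$ has $p$-cohomological dimension at most $2$ \cite[\S8.3]{NSW}. Classes of degree $1$ are effaceable by Lemma \ref{formal} (2).

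If some class of degree $2$ were not effaceable, Proposition \ref{obstruction} would give a multiplier whose components have infinite orbits. For this multiplier and $m$ as in Lemma \ref{translates}, Propositions \ref{upper} and \ref{lower} would imply
\[\tfrac23d_n-o(d_n)\leq\sum_{a\in T/p^mT}\dim e_a\cU_n\leq\tfrac12d_n+o(d_n).\]
This is impossible, since $d_n\to\infty$.
\end{proof}

\begin{corollary}\label{cup}
For every $\xi\in H^2(G_{K,S},V)$ there are a representation $W$ of $G_{K,S}$ and classes $x\in H^1(G_{K,S},W)$ and $y\in H^1(G_{K,S},W^*\otimes V)$ such that $\xi=\operatorname{ev}_*(x\cup y)$.
\end{corollary}

\begin{proof}
Take an exact sequence $0\to V\to V'\to W\to0$ such that $\xi$ dies in $V'$. Then $\xi$ is in the image of the connecting map, which is, up to sign, the cup product with the class of this extension.
\end{proof}

The \emph{pro-algebraic completion} $\mathcal{G}$ of $G_{K,S}$ is the Tannakian group of $\Rep_{\Q_p}(G_{K,S})$. Let $\mathcal{N}$ be its pro-unipotent radical and $\mathcal{R}=\mathcal{G}/\mathcal{N}$. Recall that $H^2(\mathcal{N},\Q_p)$ is dual to the space of minimal relations of the Lie algebra of $\mathcal{N}$.

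\begin{corollary}\label{completion}
We have $H^*(\mathcal{G},V)\cong H^*(G_{K,S},V)$ for every representation $V$. In particular, $\mathcal{G}$ has cohomological dimension at most $2$ and, for $V$ semisimple,
\[\big(H^2(\mathcal{N},\Q_p)\otimes V\big)^{\mathcal{R}}\cong H^2(G_{K,S},V).\]
\end{corollary}

\begin{proof}
Rational $\mathcal{G}$-modules are unions of finite-dimensional ones, so $H^i(\mathcal{G},V)$ is the source of \eqref{comparison}. If $V$ is semisimple then $\mathcal{N}$ acts trivially on it. Since $\mathcal{R}$ is pro-reductive, the Hochschild--Serre spectral sequence gives $H^i(\mathcal{G},V)=(H^i(\mathcal{N},\Q_p)\otimes V)^{\mathcal{R}}$.
\end{proof}

\begin{corollary}\label{lisse}
Let $X=\Spec\cO_{K,S}$. The bounded derived category of the abelian category of lisse $\cO$-sheaves on $X$ is equivalent to the category of bounded complexes of pro-\'etale $\cO$-sheaves on $X$ with lisse cohomology.
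\end{corollary}

\begin{proof}
The category of lisse $\cO$-sheaves is $\Rep_{\cO}(G_{K,S})$. For a finite $p$-primary module $M$, we have $H^*(X_{\text{\'et}},M)=H^*(G_{K,S},M)$ by \cite[Proposition II.2.9]{Mil}. These groups are finite, so passing to the limit we obtain the same identity for the pro-\'etale cohomology of any lisse sheaf \cite[\S5.6]{BS}. Hence \eqref{ext_lattice} also computes extensions of pro-\'etale sheaves, and the proof of Proposition \ref{criterion} (2) applies.
\end{proof}

We finally turn to deformations of complexes. Let $k$ be the residue field of $\cO$, and let $V^\bullet$ be a bounded complex of $k[[G]]$-modules with finite cohomology. A \emph{quasi-lift} of $V^\bullet$ over $\cO$ is a complex $M^\bullet$ of profinite $\cO[[G]]$-modules, bounded above and of finite tor dimension over $\cO$, with an isomorphism $k\,\hat\otimes^{\mathbf{L}}_{\cO}M^\bullet\cong V^\bullet$ in the derived category. It has bounded and finitely generated cohomology, and it is a specialization of the versal deformation of $V^\bullet$, see \cite[\S2]{BCobs}. Theorem \ref{main} therefore has the following consequence.

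\begin{corollary}\label{deformations}
For $G=G_{K,S}$, every quasi-lift of $V^\bullet$ over $\cO$ is represented by a bounded complex of $\cO[[G]]$-modules which are finitely generated and free over $\cO$.
\end{corollary}

\begin{example}\label{sl2}
These results are not formal consequences of the finiteness of cohomology. Let $G=\operatorname{SL}_2(\Z_p)$. By Lazard's theorem \cite[V.2.4.10]{Laz}, $H^*(G,V)=H^*(\mathfrak{sl}_2,V)^G$ for any representation $V$. Hence $H^1(G,-)$ vanishes and $\Rep_{\Q_p}(G)$ is semisimple, whereas $H^3(G,\Q_p)=\Q_p$. So \eqref{comparison} is not surjective.

Take a non-torsion class $\xi\in H^3(G,\Z_p)$, and let $M^\bullet$ be the cone of $\xi\colon\Z_p\to\Z_p[3]$ in $D^b(\Z_p[[G]])$. If $M^\bullet$ were isomorphic to a bounded complex of lattices, then $\xi$ would be a Yoneda class in $\Rep_{\Z_p}(G)$, and it would be torsion by semisimplicity. Now $M^\bullet$ is a quasi-lift of its reduction modulo $p$. The versal deformation of that reduction thus cannot be represented by a bounded complex of $G$-modules which are finitely generated and projective over the deformation ring. In other words, \cite[Question 1.1]{BCfin} has a negative answer if no arithmetic hypothesis is imposed.
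\end{example}

\end{document}
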